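\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\newcommand{\Cr}{{\rm Cr}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Bir}{{\rm Bir}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\Deg}{{\rm Deg}}
\newcommand{\ord}{{\rm ord}}
\newcommand{\bA}{{\mathbf A}}
\newcommand{\bP}{{\mathbf P}}
\newcommand{\rat}{\dashrightarrow}

\begin{document}

\title[Self-compressing subgroups of the Cremona groups]{Self-compressing finite subgroups\\ of the Cremona groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in characteristic zero, every finite subgroup of the plane Cremona group commutes with a dominant rational self-map of degree greater than one. This answers a question of V.\,L.\,Popov. Over an algebraically closed field, the same holds in rank three for all finite subgroups of sufficiently large order. In rank $n$, any exception has an Abelian subgroup of bounded index and of rank at most $n-3$.
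\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $k$ be a field of characteristic zero and let $\Cr_n(k)=\Bir_k(\bA^n)$ be the Cremona group of rank $n$. Faithful actions of a finite group $G$ can be compared by means of {\it compressions}, i.e., dominant $G$-equivariant rational maps \cite{Re04}. The source of a compression is recovered from its target by a base change. One therefore wants to know which actions are {\it incompressible}, i.e., admit only birational compressions. Incompressible actions exist on curves of higher genus, see \cite[Ex.\;6]{Re04}, \cite{GA16}. At the other extreme are the {\it nontrivially self-compressible} actions, those which commute with a dominant rational self-map of degree greater than $1$.

Popov \cite[Thms.\;2.1, 2.2]{Po19} proved, for $k=\overline k$, that every finite subgroup of $\Cr_1(k)$ is nontrivially self-compressible; another proof is in \cite{GA16}. He obtained the same conclusion for linearizable finite subgroups of $\Cr_n(k)$. In rank $2$ he found nontrivial compressions, in general into other actions, for the groups with a fixed point, the Abelian groups of rank at most $2$, and the non-Abelian nondihedral groups embeddable in ${\rm GL}_2$. In \cite[2.8(d)]{Po19} he asked whether his theorem on $\Cr_1$ extends to $\Cr_2$, and whether any finite group acts incompressibly on $\bA^2$.

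\subsection{}
Section \ref{two} answers both questions. Over any field $k$ of characteristic zero, {\it every finite subgroup $G$ of $\Cr_2(k)$ is nontrivially self-compressible}. More precisely (Theorem \ref{main}), either there is an $N$ such that every positive integer $d\equiv1\pmod N$ is the degree of a self-compression of $G$, or $G$ is regularized on a del Pezzo surface of degree $1$ and every positive square is such a degree. The classification \cite{DI09} of finite subgroups of the plane Cremona group is not used.

\subsection{}
Section \ref{three} deals with arbitrary rank, for $k=\overline k$. We prove (Theorem \ref{high}) that a finite subgroup of $\Cr_n(k)$ which is not nontrivially self-compressible has a normal Abelian subgroup of rank at most $n-3$ whose index is bounded in terms of $n$. In particular, {\it all finite subgroups of $\Cr_3(k)$ of sufficiently large order are nontrivially self-compressible}. We do not determine whether exceptions actually occur for $n\geqslant3$; see Subsection \ref{rem}.

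\subsection{}
The proofs rest on two general statements. The first (Theorem \ref{degree}) turns a rational one-parameter family of self-compressions into self-compressions whose degrees fill an arithmetic progression. This is done by substituting an invariant function for the parameter; the prototype is the map $a\mapsto f(a)a$ used in \cite{Po19} for linear actions. The second (Theorem \ref{twist}) removes the group from the problem at the cost of enlarging the ground field. It uses twisting, which was applied to versality and equivariant unirationality in \cite{DR15}, \cite{Du16}. We also rely on the classical unirationality theorems for del Pezzo surfaces and, in Section \ref{three}, on results of Birkar, Prokhorov--Shramov, and Kuznetsov--Prokhorov.

\subsection{Notations and conventions}\

All fields have characteristic zero; $\overline k$ is an algebraic closure of $k$.

Varieties are quasi-projective and geometrically integral. Maps between varieties over a field are defined over that field. Del Pezzo surfaces are smooth.

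$V_F$ is the variety obtained from $V$ by extending scalars to a field $F$.

${\rm T}_{x,X}$ is the tangent space of $X$ at $x$, and $d_x\varphi$ is the differential of $\varphi$ at $x$.

The {\it degree} of a dominant rational self-map $\varphi$ of a $k$-variety $X$ is $\deg(\varphi):=[k(X):\varphi^*k(X)]$. It does not change under extension of scalars.

$G$ is a finite group. It acts diagonally on products, and trivially on the parameter spaces $\bA^r$ and $\bP^1$.

The {\it rank} of a finite Abelian group is its minimal number of generators.

\section{Self-compressing finite subgroups of $\Cr_2$}\label{two}

In this section, $k$ is any field of characteristic zero.

\subsection{Terminology}\label{term}
A {\it $G$-variety} is a variety $X$ of positive dimension with an embedding $G\hookrightarrow\Bir_k(X)$. A {\it self-compression} of $X$ (or of the subgroup $G$) is a dominant $G$-equivariant rational map $X\rat X$. It is {\it nontrivial} if its degree exceeds $1$. We denote by $\Deg_G(X)$ the set of degrees of all self-compressions of $X$.

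Every $G$-variety has a {\it regularization}, i.e., is equivariantly birational to a smooth projective variety on which $G$ acts regularly. The above notions, and the following ones, are unaffected by passing to a regularization.

\begin{definition}
A {\it pencil of self-compressions} of $X$ is a $G$-equivariant rational map $s\colon X\times\bA^1\rat X$ such that
\begin{enumerate}[\hskip 4mm\rm(a)]
\item $s$ is defined at the generic point of $X\times\{0\}$, and $s_0:=s(\,\cdot\,,0)$ is dominant;
\item $s$ does not factor through the projection to $X$.
\end{enumerate}
If $s_0={\rm id}$, we call $s$ a {\it $G$-spray}, or just a {\it spray} when $G$ is trivial.
\end{definition}

The last term is borrowed from Gromov \cite{Gr89}. Let $V$ be a variety over a field $K$, let $F:=K(V)$, and let $\eta\in V(F)$ be given by the generic point of $V$. Then a spray on $V$ is the same as
\begin{equation}\label{curve}
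\text{a nonconstant rational map $c\colon\bA^1_F\rat V_F$ with $c(0)=\eta$.}
\end{equation}

\subsection{Self-compressibility in rank $2$: formulation of the result}

\begin{theorem}\label{main}
Let $X$ be a geometrically rational surface over $k$ and let $G$ be a finite subgroup of $\Bir_k(X)$. Then at least one of the following holds:
\begin{enumerate}[\hskip 4mm\rm(a)]
\item there is an integer $N>0$ such that $\Deg_G(X)$ contains every positive integer $d\equiv1\pmod N$;
\item the action has a regularization on a del Pezzo surface of degree $1$, and $\Deg_G(X)$ contains $m^2$ for every integer $m>0$.
\end{enumerate}
\end{theorem}

We prove this in Subsection \ref{pf}. Subsections \ref{sdeg}--\ref{sfib} prepare the proof and are also used in Section \ref{three}.

\subsection{Application: absence of incompressible actions on the plane}
For $X=\bA^2$, Theorem \ref{main} gives

\begin{corollary}\label{plane}
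Every finite subgroup of $\Cr_2(k)$ is nontrivially self-compressible. In particular, no faithful rational action of a finite group on $\bA^2$ is incompressible.
\end{corollary}

Thus each action in the lists of \cite{DI09} is obtained from itself by a nontrivial base change. This includes the Abelian groups of ranks $3$ and $4$, whose compressibility was left open in \cite{Po19}.

\subsection{Auxiliary statement: degrees obtained from a pencil}\label{sdeg}

\begin{theorem}\label{degree}
Let $s$ be a pencil of self-compressions of a $G$-variety $X$. Then there is an integer $N>0$ such that
\[
\deg(s_0)+mN\in\Deg_G(X)\quad\text{for every integer $m\geqslant0$}.
\]
\end{theorem}

\begin{proof}
We may assume that $X$ is smooth and projective and that the action is regular. Put $n:=\dim(X)$ and $Y:=X\times\bP^1$. Let $t=t_1/t_0$ be the coordinate on $\bA^1\subset\bP^1$, and let $\Gamma_0\subset Y$ be the divisor $t_1=0$. Choose a smooth projective variety $\widetilde Y$ and a birational morphism $\rho\colon\widetilde Y\to Y$ such that $\sigma:=s\circ\rho$ is a morphism. Let $p\colon\widetilde Y\to X$ be the composition of $\rho$ and the projection. A tilde over a divisor on $Y$ denotes its strict transform.

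(a) Since $s_0$ is dominant, so is $\sigma$. The generic fiber $Z$ of $\sigma$ is an integral regular projective curve over $k(X)$. For a divisor or a line bundle $D$ on $\widetilde Y$, let $\delta(D)$ be the degree over $k(X)$ of its restriction to $Z$. The function $\delta$ is additive and respects linear equivalence. If $D$ is a prime divisor, then $\delta(D)$ is the degree of $\sigma|_D\colon D\to X$ when this map is dominant, and is $0$ otherwise. In particular,
\begin{equation}\label{e0}
\delta(\widetilde\Gamma_0)=\deg(s_0).
\end{equation}

We claim that
\begin{equation}\label{pos}
\delta(p^*M)>0\quad\text{for every ample line bundle $M$ on $X$}.
\end{equation}
Otherwise the morphism $Z\to X_{k(X)}$ induced by $p$ maps $Z$ to a closed point. Then the compositum of the subfields $\sigma^*k(X)$ and $p^*k(X)$ of $k(X)(t)$ has transcendence degree $n$ over $k$, so it is algebraic over $p^*k(X)$. The latter field is algebraically closed in $k(X)(t)$. Hence $\sigma^*k(X)\subseteq p^*k(X)$, i.e., $s$ factors through the projection. This contradiction proves \eqref{pos}.

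(b) Let $E_1,\ldots,E_r$ be the $\rho$-exceptional prime divisors, and write
\begin{equation}\label{pull0}
\rho^*\Gamma_0=\widetilde\Gamma_0+\textstyle\sum_i a_iE_i,\qquad a_i=\ord_{E_i}(t_1)\geqslant0.
\end{equation}
If $a_i>0$, then $\rho(E_i)$ is a proper closed subset of $\Gamma_0$, so $p(E_i)\neq X$.

Let $q\colon X\to X/G$ be the quotient morphism. Choose a very ample line bundle $L$ on $X/G$ and a nonzero section $h$ of $L$ which vanishes on $q(p(E_i))$ whenever $a_i>0$. We denote sections and their pullbacks by the same letters. After replacing $L$ and $h$ by powers, we have
\begin{equation}\label{ordh}
\ord_{E_i}(h)\geqslant a_i\quad\text{for all $i$}.
\end{equation}
Put $N:=\delta(p^*q^*L)$. Since $q$ is finite, \eqref{pos} gives $N>0$.

(c) Fix $m\geqslant1$. To $b\in H^0(X/G,L^{\otimes m})$ we assign the section
\[
\theta_b:=t_1b-t_0h^m
\]
of the line bundle $q^*L^{\otimes m}\boxtimes\mathcal O(1)$ on $Y$. By \eqref{ordh}, $\ord_{E_i}(\theta_b)\geqslant a_i$. The set of $b$ for which this inequality is strict is either empty or a coset of the linear subspace $\{b\mid\ord_{E_i}(b)>0\}$. This subspace is proper, because $L^{\otimes m}$ is globally generated. For the same reason, the sections $b$ vanishing on a given component of the zero divisor of $h$ on $X$ form a proper subspace. As $k$ is infinite, there is a $b\neq0$ such that $b$ and $h$ vanish on no common prime divisor of $X$ and
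\begin{equation}\label{ordt}
\ord_{E_i}(\theta_b)=a_i\quad\text{for all $i$}.
\end{equation}

The zero divisor $\Gamma$ of $\theta_b$ has degree $1$ on the generic fiber of $Y\to X$ and has no component of the form $D\times\bP^1$. Hence it is prime; it is the closure of the graph of the function $u:=h^m/b\in k(X)^G$. Since $Y$ is smooth and $X$ is projective, $s$ is defined at the generic point of $\Gamma$. We obtain a $G$-equivariant rational map
\[
\varphi\colon X\rat X,\qquad x\mapsto s(x,u(x)),
\]
which is identified with $\sigma|_{\widetilde\Gamma}$ by the birational morphism $p|_{\widetilde\Gamma}$. By \eqref{pull0} and \eqref{ordt},
\[
\widetilde\Gamma=\rho^*\Gamma-\textstyle\sum_ia_iE_i\ \sim\ \widetilde\Gamma_0+m\,p^*q^*L.
\]
Together with \eqref{e0}, this gives $\delta(\widetilde\Gamma)=\deg(s_0)+mN$. Thus $\varphi$ is dominant and has the required degree.
\end{proof}

\subsection{Auxiliary statements: passing to a twisted form}

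Throughout this subsection, $X$ is a smooth projective $G$-variety with a regular action. We fix a nonempty $G$-stable affine open subset $U\subset X$ on which $G$ acts freely. Finite-dimensional $kG$-modules are regarded as affine spaces. The first lemma is a standard interpolation statement.

\begin{lemma}\label{jet}
Let $W$ be a finite-dimensional $kG$-module and let $x\in U(\overline k)$. As $w$ runs over the $G$-equivariant $k$-morphisms $U\to W$, the pairs $(w(x),d_xw)$ form a Zariski dense subset of
$J:=W_{\overline k}\oplus{\rm Hom}({\rm T}_{x,X},W_{\overline k})$.
\end{lemma}

\begin{proof}
Let $j\in J$. By the Chinese remainder theorem, there is a $\overline k$-morphism $w'\colon U_{\overline k}\to W_{\overline k}$ whose $1$-jet is $j$ at $x$ and zero at the other points of $G\cdot x$. The stabilizer of $x$ is trivial, so the equivariant morphism $\sum_{g\in G}g^{-1}\circ w'\circ g$ has $1$-jet $j$ at $x$. Taking $G$-invariants in $k[U]\otimes W$ commutes with extension of scalars. Therefore the pairs in question form a $k$-subspace of $J$ which spans $J$ over $\overline k$. Such a subspace is dense, because $k$ is infinite.
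\end{proof}

\begin{lemma}\label{subst}
Let $W$ be a finite-dimensional $kG$-module. If there is a dominant $G$-equivariant rational map $f\colon X\times W\rat X$ that does not factor through the projection to $X$, then $X$ has a pencil of self-compressions.
\end{lemma}

\begin{proof}
At a $\overline k$-point $(x,a)$ where $f$ is defined, let $P_{x,a}$ and $Q_{x,a}$ be the restrictions of its differential to ${\rm T}_{x,X}$ and $W_{\overline k}$. Since ${\rm char}\,k=0$, the assumptions allow us to choose $(x,a)$ so that $x\in U$, the differential is surjective, and $Q_{x,a}\neq0$.

The kernel of this differential and the subspace $0\oplus W_{\overline k}$ of ${\rm T}_{x,X}\oplus W_{\overline k}$ have the same dimension, so they have a common complement. This complement is the graph of a linear map $\lambda\colon{\rm T}_{x,X}\to W_{\overline k}$ for which $P_{x,a}+Q_{x,a}\lambda$ is invertible.

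Keep $x$ fixed. We have shown that the conditions
\begin{equation}\label{open}
\text{$f$ is defined at $(x,a)$,}\quad P_{x,a}+Q_{x,a}\lambda\ \text{is invertible,}\quad Q_{x,a}(a')\neq0
\end{equation}
define a nonempty open set of triples $(a,\lambda,a')\in J\times W_{\overline k}$. By Lemma \ref{jet}, there are equivariant $k$-morphisms $w_0,w_1\colon U\to W$ such that $(w_0(x),d_xw_0,w_1(x))$ lies in this set. Put
\[
s(y,t):=f\big(y,\,w_0(y)+tw_1(y)\big).
\]
This map is equivariant. By \eqref{open}, it is defined at $(x,0)$, the differential $d_xs_0$ is invertible, and the derivative of $s$ with respect to $t$ at $(x,0)$ is nonzero. Hence $s$ is a pencil of self-compressions.
\end{proof}

Now fix a faithful finite-dimensional $kG$-module $W$ and put $K:=k(W)^G$. The extension $k(W)/K$ is Galois with group $G$. The $K$-variety
\begin{equation}\label{V}
V:=X_{k(W)}/G
\end{equation}
is called the {\it generic twist} of $X$. We have $V_{k(W)}\simeq X_{k(W)}$ and $K(V)=k(X\times W)^G$. By Galois descent, for every $r\geqslant0$ there is a bijection
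\begin{equation}\label{desc}
\left\{\begin{matrix}\text{rational maps over $K$}\\ V\times\bA^r\rat V\end{matrix}\right\}
\longleftrightarrow
\left\{\begin{matrix}\text{$G$-equivariant rational maps}\\ X\times W\times\bA^r\rat X\end{matrix}\right\}.
\end{equation}
Corresponding maps induce the same rational map over $k(W)$.

\begin{theorem}\label{twist}
Let $V$ be the generic twist \eqref{V} of $X$.
\begin{enumerate}[\hskip 2mm\rm(i)]
\item $X$ is nontrivially self-compressible if and only if $V$ has a dominant rational self-map of degree greater than $1$.
\item If $V$ has a spray, then $X$ has a $G$-spray.
\item If $V_{K(V)}$ is unirational over $K(V)$, then $X$ has a pencil of self-compressions.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By \eqref{desc}, a self-compression $\varphi$ of $X$, composed with the projection $X\times W\to X$, gives a self-map of $V$ of degree $\deg(\varphi)$. Conversely, a dominant self-map of $V$ of degree $d>1$ gives a dominant equivariant map $f\colon X\times W\rat X$. If $f$ factors through the projection, it comes from a self-compression of degree $d$. If not, then Lemma \ref{subst} and Theorem \ref{degree} produce a nontrivial self-compression.

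(ii) A spray on $V$ corresponds to an equivariant map $f\colon X\times W\times\bA^1\rat X$ which is not the projection to $X$, but is defined and equal to this projection on a dense open subset of $X\times W\times\{0\}$. Hence there is a dense open subset $O\subset U\times W$ such that, for $(x,a)\in O(\overline k)$, the map $f$ is defined at $(x,a,0)$ and $t\mapsto f(x,a,t)$ is nonconstant. By Lemma \ref{jet}, the graph of some equivariant $k$-morphism $w\colon U\to W$ meets $O$. Then $s(x,t):=f(x,w(x),t)$ is a $G$-spray.

(iii) A dominant map $\bA^r_{K(V)}\rat V_{K(V)}$ gives, by \eqref{desc}, an equivariant map $X\times W\times\bA^r\rat X$ whose restriction to $\{(x,a)\}\times\bA^r$ is dominant for general $(x,a)$. It remains to apply Lemma \ref{subst} to the module $W\oplus k^r$.
\end{proof}

\subsection{Auxiliary statements: self-maps over nonclosed fields}

In this subsection, $K$ is any field of characteristic zero and $V$ is a variety over $K$.

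\begin{lemma}\label{group}
If $V$ is projective and the identity component of $\Aut(V_{\overline K})$ is a nontrivial linear algebraic group, then $V$ has a spray. In particular, every smooth conic has a spray.
\end{lemma}

\begin{proof}
The identity component $H$ of the automorphism group scheme of $V$ is a connected linear algebraic $K$-group of positive dimension. It is unirational over $K$ by \cite[Thm.\;18.2]{Bo91}. Restricting a parametrization to a suitable line, we get a nonconstant map $h\colon\bA^1\rat H$ defined at $0$. Since $H$ acts faithfully, $s(v,t):=h(0)^{-1}h(t)\cdot v$ is a spray.
\end{proof}

For the next lemma we need the following result, see \cite[Thm.\;29.4]{Ma86} and, for degree $2$, \cite[Cor.\;3.3]{STV14}.

\smallskip
(U) {\it Let $S$ be a del Pezzo surface of degree $d\geqslant2$ over a field $F$ of characteristic zero. Suppose that some $F$-point of $S$ lies on no $(-1)$-curve of $S_{\overline F}$ and, if $d=2$, does not lie on the ramification curve of the anticanonical morphism. Then $S$ is unirational over $F$.}

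\begin{lemma}\label{dp}
Every del Pezzo surface $V$ of degree $d\geqslant2$ has a spray.
\end{lemma}

\begin{proof}
We first construct a family of birational involutions of $V$. The anticanonical system of $V$ has dimension $d$, and its general member is a smooth curve of genus $1$. Consider the $K$-variety
\[
I:=\{(C,y_1,\ldots,y_{d-1},x)\mid C\ \text{is a smooth anticanonical curve},\ y_i,x\in C\}
\]
of dimension $2d$. The anticanonical sections restrict to a $d$-dimensional space of sections on $C$, and no nonzero element of this space vanishes at $d$ general points of $C$. So $C$ is the only anticanonical curve through such points. Therefore the projection $I\to V^d$ is generically injective, and hence birational.

Let $\iota$ be the involution of $I$ that replaces $x$ by the point $x'\in C$ with
\begin{equation}\label{inv}
x+x'\sim2y_1\quad\text{on $C$}.
\end{equation}
Choose a dense $\iota$-stable open subset $\Omega$ of $I$ which projects isomorphically onto an open subset of $V^{d-1}\times V$, and identify it with its image. Then $\iota(y,x)=(y,\beta(y,x))$ for a morphism $\beta\colon\Omega\to V$, and
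\begin{equation}\label{bb}
\beta(y,\beta(y,x))=x.
\end{equation}
If $y_1$ moves along $C$ while the other data stay fixed, then the point $x'$ in \eqref{inv} moves. Hence $\beta(y,x)$ is not a function of $x$ alone.

Put $F:=K(V)$ and let $\eta\in V(F)$ be the generic point. By the above, $y\mapsto\beta(y,\eta)$ is a nonconstant morphism on the dense open subset $\Omega_\eta:=\{y\mid(y,\eta)\in\Omega_F\}$ of $V_F^{d-1}$. The curves excluded in (U) are defined over $\overline K$, so $\eta$ lies on none of them. Thus $V_F$, and with it $\Omega_\eta$, is unirational over $F$.

Take a dominant map $\bA^r_F\rat\Omega_\eta$. Its composition with $\beta(\,\cdot\,,\eta)$ takes different values at some two $F$-points of its domain. Restricting to the line through them, we get a map $y\colon\bA^1_F\rat\Omega_\eta$, defined at $0$, such that $z(t):=\beta(y(t),\eta)$ is nonconstant. Put
\[
c(t):=\beta(y(0),z(t)).
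\]
Since $(y(0),z(0))=\iota(y(0),\eta)$ lies in $\Omega_F$, the map $c$ is defined at $0$. By \eqref{bb}, we have $c(0)=\eta$ and $\beta(y(0),c(t))=z(t)$. The last equality shows that $c$ is nonconstant. By \eqref{curve}, $c$ defines a spray.
\end{proof}

In degree $1$ we use the classical multiplication maps of an elliptic fibration.

\begin{lemma}\label{dp1}
Let $V$ be a del Pezzo surface of degree $1$. For every integer $m>0$, there is a dominant rational self-map of $V$ of degree $m^2$ commuting with $\Aut(V)$.
\end{lemma}

\begin{proof}
The anticanonical pencil has a unique base point $e$, and $e\in V(K)$. Blowing it up gives an elliptic fibration with a section. Multiplication by $m$ on the generic fiber, with this section as zero, is a rational self-map of $V$ of degree $m^2$. An automorphism $g$ of $V$ preserves the pencil and fixes $e$. For a smooth member $C$, it therefore induces an isomorphism of elliptic curves $(C,e)\to(g(C),e)$, which commutes with multiplication by $m$.
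\end{proof}

\begin{lemma}\label{spread}
Let $V\to B$ be a dominant morphism of $K$-varieties with geometrically integral generic fiber $V'$. If the $K(B)$-variety $V'$ has a spray, or a dominant rational self-map of degree $d$, then so does $V$.
\end{lemma}

\begin{proof}
The varieties $V'$ and $V$ have the same function field, and rational maps $V'\times\bA^r\rat V'$ over $K(B)$ are the same as rational maps $V\times\bA^r\rat V$ over $B$. For $r=0$, this identification preserves dominance and degree. For $r=1$, it preserves the projection and the restriction to $t=0$.
\end{proof}

\begin{lemma}\label{uni}
If $\dim(V)$ is $1$ or $2$ and $V_{\overline K}$ is uniruled, then $V$ has a dominant rational self-map of degree greater than $1$.
\end{lemma}

\begin{proof}
Over $K$, the variety $V$ is birational to a smooth conic, a conic bundle over a curve, or a del Pezzo surface; see \cite[III.2]{Ko96}. For a del Pezzo surface of degree $1$, use Lemma \ref{dp1}. In the other cases $V$ has a spray by Lemmas \ref{group}, \ref{dp}, and \ref{spread}. Then Theorem \ref{degree} applies, with ground field $K$ and the trivial group.
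\end{proof}

\subsection{Self-compressing actions that preserve a fibration}\label{sfib}

\begin{theorem}\label{fib}
Let $G$ act regularly on projective varieties $X$ and $B$, faithfully on $X$; the variety $B$ may be a point. Let $\pi\colon X\to B$ be a surjective equivariant morphism whose geometric generic fiber $\Phi$ is integral.
\begin{enumerate}[\hskip 2mm\rm(i)]
\item Suppose that $\Phi$ is a del Pezzo surface of degree at least $2$, or that the identity component of $\Aut(\Phi)$ is a nontrivial linear algebraic group. Then there is an $N>0$ such that $\Deg_G(X)$ contains every positive integer $d\equiv1\pmod N$.
\item If $\Phi$ is uniruled of dimension $1$ or $2$, then $X$ is nontrivially self-compressible.
\end{enumerate}
\end{theorem}

\begin{proof}
Define $V$ by \eqref{V}. It is birational over $K$ to the generic twist of a regularization of $X$, so Theorem \ref{twist} applies to it. The morphism $\pi$ induces a morphism $V\to B_{k(W)}/G$. Its generic fiber $V'$ is projective over the field $k(B\times W)^G$. Over the Galois extension $k(B\times W)$ of this field, $V'$ becomes the generic fiber of $\pi\times{\rm id}\colon X\times W\to B\times W$. Thus $V'$ and $\Phi$ become isomorphic over a common extension of their ground fields, and the assumptions on $\Phi$ hold geometrically for $V'$.

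In case (i), $V'$ has a spray by Lemma \ref{dp} or Lemma \ref{group}. Then $V$ has a spray by Lemma \ref{spread}, and $X$ has a $G$-spray by Theorem \ref{twist}(ii). Now apply Theorem \ref{degree} with $s_0={\rm id}$.

In case (ii), Lemmas \ref{uni} and \ref{spread} give a dominant self-map of $V$ of degree greater than $1$. Now apply Theorem \ref{twist}(i).
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{pf}

\begin{proof}[Proof of Theorem {\rm\ref{main}}]
Regularize the action and pass to a $G$-minimal surface over $k$. By the theorem of Manin and Iskovskikh (see \cite{Is80}, \cite{Pr21}), we may then assume that $X$ has a $G$-equivariant conic bundle structure or is a del Pezzo surface.

For a conic bundle, Theorem \ref{fib}(i) with $\Phi=\bP^1$ gives (a). For a del Pezzo surface of degree at least $2$, the same statement with $B$ a point gives (a). For a del Pezzo surface of degree $1$, Lemma \ref{dp1} gives (b).
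\end{proof}

\section{The Cremona groups of higher rank}\label{three}

In this section, $k=\overline k$ and $\Cr_n:=\Cr_n(k)$.

\subsection{Self-compressibility in rank $n$: formulation of the result}

Theorem \ref{fib} already covers, for every $n$, all finite subgroups of ${\rm PGL}_{n+1}$. It also covers all finite subgroups of $\Cr_n$ that permute the general fibers of a linear projection $\bA^n\to\bA^{n-1}$ or $\bA^n\to\bA^{n-2}$: one regularizes both actions and resolves the projection equivariantly. The next theorem assumes nothing about the action.

\begin{theorem}\label{high}
For every $n\geqslant3$, there is a constant $c_n$ with the following property. Let $X$ be a rationally connected variety of dimension $n$, and let $G$ be a finite subgroup of $\Bir(X)$. Then $G$ is nontrivially self-compressible, or $G$ has a normal Abelian subgroup of rank at most $n-3$ and index at most $c_n$.
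\end{theorem}

The proof is in Subsection \ref{pfh}.

\subsection{Applications: large subgroups of $\Cr_3$ and $p$-subgroups}

For $n=3$ the Abelian subgroup in Theorem \ref{high} is trivial, so we obtain

\begin{corollary}\label{space}
Every finite subgroup of $\Cr_3$ of order greater than $c_3$ is nontrivially self-compressible. In particular, up to isomorphism, at most finitely many finite groups have an incompressible rational action on $\bA^3$.
\end{corollary}

\begin{corollary}
Let $n\geqslant3$ and let $p>c_n$ be a prime. Every finite subgroup of $\Cr_n$ containing $(\mathbb Z/p\mathbb Z)^{n-2}$ is nontrivially self-compressible.
\end{corollary}

\begin{proof}
A normal subgroup of index less than $p$ contains every $p$-subgroup. If it is Abelian, its rank is therefore at least $n-2$.
\end{proof}

\subsection{Auxiliary statements}

A {\it terminal Fano variety} is a projective variety with terminal singularities and ample anticanonical class. In each dimension these varieties form a bounded family \cite[Thm.\;1.1]{Bi21}. This makes the following results of Prokhorov and Shramov unconditional.

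\smallskip
(B) \cite[proof of Lemma 4.6]{PS16} {\it For every $r$, there are integers $m,l,d$ such that, for every complex terminal Fano variety $\Phi$ of dimension $r$, the system $|-mK_\Phi|$ embeds $\Phi$ in a projective space of dimension at most $l$ as a subvariety of degree at most $d$.}

\smallskip
(J) \cite[Thms.\;1.8, 4.2]{PS16} {\it For every $r$, there is a constant $J_r$ such that every finite group of automorphisms of a smooth projective rationally connected variety of dimension $r$ has an Abelian subgroup of index at most $J_r$, and a subgroup of index at most $J_r$ that fixes a point.}

\begin{lemma}\label{bound}
For every $n$, there is a constant $b_n$ such that $|\Aut(\Phi)|\leqslant b_n$ whenever $\Phi$ is a terminal Fano variety of dimension at most $n$ over an algebraically closed field of characteristic zero and $\Aut(\Phi)$ is finite.
\end{lemma}

\begin{proof}
The variety $\Phi$ is defined over a countable algebraically closed subfield, which embeds in $\mathbb C$. Its automorphism group is a linear algebraic group whose formation commutes with extension of scalars. So we may work over $\mathbb C$.

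Embed $\Phi$ in $\bP^j$ as in (B). Every automorphism of $\Phi$ extends uniquely to $\bP^j$, so $\Aut(\Phi)$ is the stabilizer in ${\rm PGL}_{j+1}$ of the Chow form of $\Phi$. By (B), all these Chow forms lie in finitely many projective spaces $P$, each with an algebraic action of the corresponding group ${\rm PGL}_{j+1}$. The stabilizers are the fibers of the morphism
\[
\{(g,z)\in{\rm PGL}_{j+1}\times P\mid g\cdot z=z\}\longrightarrow P.
\]
This is a morphism of schemes of finite type over $\mathbb C$, so its finite fibers have bounded cardinality.
\end{proof}

\subsection{Proof of Theorem \ref{high}}\label{pfh}

\begin{proof}[Proof of Theorem {\rm\ref{high}}]
Assume that $G$ is not nontrivially self-compressible. Below, ``bounded'' means bounded in terms of $n$.

Regularize the action and run the $G$-equivariant minimal model program; see \cite[Cor.\;1.3.3]{BCHM10}, \cite[Sect.\;2]{PS16}. We may then assume that $X$ is projective with terminal singularities, that $G$ acts regularly, and that there is an equivariant surjective morphism $\pi\colon X\to B$ with connected fibers, where $B$ is normal and projective, $\dim(B)<n$, and $-K_X$ is $\pi$-ample. The geometric generic fiber $\Phi$ of $\pi$ is a terminal Fano variety. In particular, it is uniruled and $\Aut(\Phi)$ is a linear algebraic group.

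By Theorem \ref{fib}(ii), $\dim(\Phi)\geqslant3$. By Theorem \ref{fib}(i), $\Aut(\Phi)$ is finite. The kernel $G_0$ of the action of $G$ on $B$ embeds in $\Aut(\Phi)$. In view of Lemma \ref{bound}, we get
\begin{equation}\label{small}
r:=\dim(B)\leqslant n-3,\qquad |G_0|\leqslant b_n.
\end{equation}
If $r=0$, then $G=G_0$ and the trivial subgroup has the required properties. Let $r>0$.

The variety $B$ is rationally connected, and $G/G_0$ acts faithfully on an equivariant resolution of $B$. By (J), a subgroup of bounded index in $G/G_0$ fixes a point of this resolution. It acts faithfully on the tangent space at this point, so it embeds in ${\rm GL}_r(k)$. By (J) applied to a regularization of $X$, the group $G$ has an Abelian subgroup of bounded index. Intersecting the latter with the preimage of the former, we obtain an Abelian subgroup $A\subseteq G$ of bounded index such that $A/(A\cap G_0)$ embeds in ${\rm GL}_r(k)$.

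A finite Abelian subgroup of ${\rm GL}_r(k)$ is diagonalizable, so $A/(A\cap G_0)$ is generated by $r$ elements. Let $A'\subseteq A$ be generated by lifts of these elements. Then $A=A'\cdot(A\cap G_0)$, so $[A:A']\leqslant b_n$ by \eqref{small}. Thus $A'$ has bounded index in $G$ and rank at most $n-3$. The intersection of all its conjugates is a normal Abelian subgroup of rank at most $n-3$ and index at most $[G:A']!$.
\end{proof}

\subsection{Self-compressing actions on smooth Fano threefolds}

By the above proof, a finite subgroup of $\Cr_3$ that is not nontrivially self-compressible acts regularly on a rational terminal Fano threefold with finite automorphism group. The next theorem excludes a number of such threefolds, whatever the order of $G$.

\begin{theorem}\label{fano}
Let $X$ be a smooth Fano threefold and let $G$ be a finite subgroup of $\Aut(X)$. Suppose that one of the following holds:
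\begin{enumerate}[\hskip 4mm\rm(a)]
\item $X$ is $\bP^3$, a quadric, a del Pezzo threefold of degree $4$ or $5$, or a prime Fano threefold of genus $7$, $9$, $10$, or $12$;
\item $X$ is rational, ${\rm rk}\,\Pic(X)>1$, and ${\rm rk}\,\Pic(X)^G=1$.
\end{enumerate}
Then $\Deg_G(X)$ contains an infinite arithmetic progression.
\end{theorem}

\begin{proof}
Let $V$ be the generic twist of $X$ and put $F:=K(V)=k(X\times W)^G$. The smooth Fano threefold $V_F$ has an $F$-point. Over the Galois extension $k(X\times W)$ of $F$, whose group is $G$, it becomes isomorphic to $X$ with scalars extended. Hence $\Pic(V_F)$ embeds in $\Pic(X)^G$ and has rank $1$.

Kuznetsov and Prokhorov proved that a smooth Fano threefold with a rational point over a field of characteristic zero is unirational over this field in each of two cases: if it is geometrically of one of the types in (a) \cite[Thm.\;1.1]{KP23}; and if it is geometrically rational, of Picard rank $1$, and of geometric Picard rank greater than $1$ \cite[Thms.\;1.1, 1.2(i)]{KP24}. So $V_F$ is unirational over $F$. It remains to apply Theorems \ref{twist}(iii) and \ref{degree}.
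\end{proof}

\subsection{Remarks about Theorems \ref{main} and \ref{high}}\label{rem}\

(a) For $X=\bP^1$, Theorem \ref{fib}(i) gives a proof of the self-compressibility of finite subgroups of $\Cr_1$ that uses neither their classification nor Poincar\'e series. Unlike \cite[Thm.\;2.1]{Po19}, our argument does not provide explicit small degrees: the integer $N$ depends on a resolution of the pencil. The constants $c_n$ are not explicit either.

(b) The full analogue of Corollary \ref{plane} in higher rank is neither proved nor disproved here.

\begin{question}
Is every finite subgroup of $\Cr_n$, $n\geqslant3$, nontrivially self-compressible?
\end{question}

By Theorem \ref{twist}(i), the answer would be affirmative if every geometrically rational variety of positive dimension over a field of characteristic zero had a dominant rational self-map of degree greater than $1$. By Theorems \ref{twist}(iii) and \ref{degree}, a negative answer would produce a smooth projective geometrically rational variety in characteristic zero which has a rational point but is not unirational over its ground field. A concrete case that we leave undecided is the action of ${\rm PSp}_4(\mathbf F_3)$ on the Burkhardt quartic threefold.

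\end{document}
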